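\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{remarks}[claim]{Remarks}

\begin{document}

\title{Optimal many-arm stars for strongly singular Schr\"odinger operators and Smale's seventh problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We maximize the principal eigenvalue of three-dimensional Schr\"odinger operators with a singular interaction on an equilateral star with $N$ arms, for all large $N$. Whatever the coupling and the arm length, provided every star binds, the directions of an optimal star minimize the logarithmic energy on the sphere up to an absolute additive constant. For fixed coupling and length we also prove a converse, which shows that optimizing the star with relative accuracy $\Oo(N^{-1}\ln N)$ is equivalent to Smale's seventh problem. The optimal eigenvalue, and the arm length beyond which every star binds, are determined up to a factor $1+o(1)$.
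\end{abstract}

\section{Introduction}\label{s:intro}

Which shape makes a ground state energy extremal is one of the oldest questions of spectral theory. It has a natural version for Schr\"odinger operators with an attractive interaction concentrated on a thin set $\gamma$, formally
\begin{equation}\label{formal}
H_{\alpha,\gamma}=-\Delta+\tilde\alpha\,\delta(x-\gamma)\,.
\end{equation}
In the plane the basic cases are understood. The circle has the highest principal eigenvalue among loops of a given length \cite{EHL06}. The equiangular star has the same property among equilateral stars with any given number of arms \cite{EL18}; see \cite{Ex26} for the $\delta'$ analogue.

In three dimensions a star with $N$ arms of length $L\in(0,\infty]$ is described by points $x_1,\dots,x_N$ of the unit sphere $S^2$, and in general there is no symmetric candidate. Exner and Kondej \cite{EK19} found the maximizer for $N=2,3,4,6,12$, using the universal optimality of sharp configurations \cite{CK07}. They pointed out the analogy with Thomson's problem, and left open both the other values of $N$ and the dependence of the answer on the coupling. Their list exhausts the sharp configurations in $S^2$; the same five cases are known for point interactions on a sphere \cite{Ex19}. For particular pair energies, further small values of $N$ have recently been settled with computer assistance, see e.g.\ \cite{KLT26}. The principal eigenvalue is not a pair energy, however, and we know of no published result on optimal stars with many arms.

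Here we treat all large $N$. The problem turns out to be governed by the logarithmic energy. We denote this energy, its minimum and the excess over the minimum by
\begin{equation}\label{energy}
E(\gamma)=\sum_{i\ne j}\ln\frac1{|x_i-x_j|}\,,\qquad E_N=\min_\gamma E(\gamma)\,,\qquad X(\gamma)=E(\gamma)-E_N\,.
\end{equation}
The minimizers are the Fekete points, and Smale's seventh problem \cite{Sm98} asks for a polynomial-time construction of points with $X=\Oo(\ln N)$. Let $\epsilon_\gamma$ be the bottom of the spectrum of $H_{\alpha,\gamma}$ and $\epsilon_N^*=\sup_\gamma\epsilon_\gamma$. Our main result is the estimate
\begin{equation}\label{intro1}
X(\gamma)-C\;\le\;N\ln\frac{\epsilon_\gamma}{\epsilon_N^*}\;\le\;C\big(1+X(\gamma)\big)
\end{equation}
with an absolute constant $C$. The left inequality holds for every star and for all $\alpha$ and $L$ with $\epsilon_N^*<0$. The right one holds if $X(\gamma)\le N/4$ and the arms are not exponentially short. In particular, an optimal star has $X\le C$, which is more than Smale's problem requires. We also find the optimal eigenvalue: for fixed $\alpha$ and $L$,
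\begin{equation}\label{intro2}
\epsilon_N^*=\epsilon^\alpha\,\frac{\e^{2C_{\log}}+o(1)}{N}\,\exp\big(4N-4zN^{1/3}\big)\,.
\end{equation}
Here $\epsilon^\alpha$ is the spectral threshold for a straight line, $-z=-2.338\ldots$ is the first zero of the Airy function, and $C_{\log}$ is the constant in the expansion
\begin{equation}\label{BS}
E_N=\big(\tfrac12-\ln2\big)N^2-\tfrac12N\ln N+C_{\log}N+o(N)
\end{equation}
proved by B\'etermin and Sandier \cite[Thm.~1.5]{BS18}.

Several ideas used below have precedents. Coombs, Straube and Ward \cite{CSW09} obtained the logarithmic energy by matched asymptotics for a fixed number of shrinking traps on $S^2$. Our separation of variables is an operator form of the classical Kontorovich--Lebedev transform. Separating the points of a minimizer by moving one of them is a standard device, cf.~\cite{RSZ95}, and bounds on Sobolev discrepancies in terms of the energy go back to Wolff, see \cite{MM21}. The stress tensor argument of Sec.~\ref{ss:stab} follows the theory of Ginzburg--Landau vortices \cite{BBH94} and is related to the transport method for Coulomb gases \cite{LS18}.

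The paper is arranged as follows. In Sec.~\ref{s:prelim} we split the Birman--Schwinger operator into a radial and an angular part. The radial part does not depend on the configuration and is analyzed in Sec.~\ref{s:radial}. The angular part is estimated in Sec.~\ref{s:log}, where the main point is that the excess $X$ controls the $L^2$ norm of the logarithmic potential with only a bounded error. In Sec.~\ref{s:optim} we prove \eqref{intro1} and \eqref{intro2} and find the critical arm length.

\section{Preliminaries}\label{s:prelim}

Throughout, $c$, $C$ and the constants implied by $\Oo(\cdot)$ are absolute, and $N$ exceeds an absolute constant $N_0$. Unmarked norms are $L^2$ or $\ell^2$ norms.

\subsection{The Birman--Schwinger operator}

The star $\gamma$ consists of the arms $\{sx_i:\,0\le s<L\}$, where the $x_i\in S^2$ are distinct. Let $G_\kappa(r)=\e^{-\kappa r}/(4\pi r)$ with $\kappa>0$; if $L<\infty$ we also allow $\kappa=0$. As in \cite{EK19}, consider the operator $Q_{\kappa,\gamma}=[T^{ij}]$ in $\bigoplus_{i=1}^NL^2(0,L)$. For $i\ne j$, $T^{ij}$ is the bounded operator with the kernel $G_\kappa(|sx_i-s'x_j|)$, while for $f\in C_c^\infty(0,L)$
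\begin{equation}\label{diag}
(f,T^{ii}f)=\lim_{d\to0}\Big(\iint G_\kappa\big(\sqrt{(s-s')^2+d^2}\,\big)\,\overline{f(s)}f(s')\,\dd s\,\dd s'+\frac{\ln d}{2\pi}\|f\|^2\Big)\,.
\end{equation}
The resulting form is bounded above, and $Q_{\kappa,\gamma}$ is the self-adjoint operator associated with its closure.

The expression \eqref{formal} is given meaning by imposing the boundary conditions of a planar point interaction with parameter $\alpha\in\R$ in the planes normal to the arms \cite{EK02,EK19}. In terms of quadratic forms, cf.~\cite{Te90,Po01}, the value of $H_{\alpha,\gamma}+\kappa^2$ on $v+G_\kappa*f$, with $v\in H^1(\R^3)$, is $\|\nabla v\|^2+\kappa^2\|v\|^2+(f,(\alpha-Q_{\kappa,\gamma})f)$. We use the resulting Birman--Schwinger principle: for $\kappa>0$,
\begin{equation}\label{BSP}
H_{\alpha,\gamma}\ge-\kappa^2\quad\Longleftrightarrow\quad\lambda_\gamma(\kappa,L):=2\pi\sup\sigma(Q_{\kappa,\gamma})\le2\pi\alpha\,.
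\end{equation}
The function $\lambda_\gamma$ is nondecreasing in $L$. It is continuous and nonincreasing in $\kappa$, including at $\kappa=0$ if $L<\infty$. A change of scale gives
\begin{equation}\label{scaling}
\lambda_\gamma(\kappa,L)=\lambda_\gamma(\zeta\kappa,L/\zeta)+\ln\zeta\,,\qquad\zeta>0\,.
\end{equation}
In particular,
\begin{equation}\label{monot}
\kappa\mapsto\lambda_\gamma(\kappa,L)+\ln\kappa=\lambda_\gamma(1,\kappa L)\quad\text{is nondecreasing.}
\end{equation}
By \eqref{scaling} it suffices to consider \emph{reduced} pairs $(\kappa,L)$, by which we mean that either $\kappa=1$ and $L\in[1,\infty]$, or $\kappa\in[0,1]$ and $L=1$.

We write $\epsilon_\gamma=\inf\sigma(H_{\alpha,\gamma})=-\kappa_\gamma^2$ with $\kappa_\gamma\ge0$. If $\kappa_\gamma>0$, then $\lambda_\gamma(\kappa_\gamma,L)=2\pi\alpha$, and for $N\ge3$ the number $\epsilon_\gamma$ is the principal eigenvalue \cite[Sec.~3]{EK19}. For a straight line the threshold is
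$$
\epsilon^\alpha=-\kappa_\alpha^2\,,\qquad\ln\kappa_\alpha=c_0-2\pi\alpha\,,\qquad c_0:=\ln2+\psi(1)\,,
$$
where $-\psi(1)$ is Euler's constant.

\subsection{Green's functions on the sphere}

Put $\mu_l=l(l+1)$ and let $P_l$ be the Legendre polynomials. For $m>0$ let
$$
g_m(x,y)=\sum_{l\ge0}\frac{(l+\frac12)P_l(x\cdot y)}{\mu_l+m}
$$
be $2\pi$ times the kernel of $(-\Delta+m)^{-1}$ on $S^2$. It is positive, decreases in $m$, and has mean value $1/(2m)$. The operator $\K_m=m(-\Delta+m)^{-1}$ is therefore an average against a probability kernel. The corresponding kernel for $m=0$, with mean value zero, is
$$
g_0(x,y)=\sum_{l\ge1}\frac{(l+\frac12)P_l(x\cdot y)}{\mu_l}=-\ln|x-y|+\ln2-\tfrac12\;\ge\;-\tfrac12\,.
$$
We have
\begin{equation}\label{split}
g_m=\frac1{2m}+g_0-R_m\,,\qquad R_m(x,y)=(\K_mg_0)(x,y)=\sum_{l\ge1}\frac{m\,(l+\frac12)P_l(x\cdot y)}{\mu_l(\mu_l+m)}\,.
\end{equation}
The kernel $R_m$ is positive definite, and it is $C^1$ by elliptic regularity. Comparing the series with an integral, we get $|R_m(x,y)|\le R_m(x,x)=\frac12\ln(1+\frac m2)+\Oo(1)$. Thus for $m\ge\frac14$
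\begin{equation}\label{rm}
\begin{gathered}
r(m):=\lim_{y\to x}\big(g_m(x,y)+\ln|x-y|\big)=-\tfrac12\ln m+\Oo(1)\,,\\
g_m(x,y)\ge-\ln\big(\sqrt m\,|x-y|\big)-C\,.
\end{gathered}
\end{equation}

With a star we associate three $N\times N$ matrices. The matrix $M(m)$ has off-diagonal entries $g_m(x_i,x_j)$ and diagonal entries $r(m)$. The matrix $M_0$ has off-diagonal entries $g_0(x_i,x_j)$ and diagonal entries $\ln2-\frac12$. Finally, $R(m)=[R_m(x_i,x_j)]\ge0$. If $\Pi$ is the orthogonal projection onto $\one=(1,\dots,1)$, then
\begin{equation}\label{matrix}
M(m)=\frac N{2m}\,\Pi+M_0-R(m)\,.
\end{equation}
We put
$$
F(\gamma)=(\one,M_0\one)=E(\gamma)+\big(\ln2-\tfrac12\big)N^2\,,\qquad F_N=\min_\gamma F(\gamma)\,,
$$
so that $F=F_N+X$, and by \eqref{BS}
\begin{equation}\label{FN}
F_N=-\tfrac12N\ln N+C_{\log}N+o(N)\,.
\end{equation}

We also need the potential $h=\sum_jg_0(\cdot,x_j)$. With $S_l=(l+\frac12)\sum_{i,j}P_l(x_i\cdot x_j)\ge0$ we have
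\begin{equation}\label{Sl}
D(\gamma):=\frac{\|h\|^2}{2\pi}=\sum_{l\ge1}\frac{S_l}{\mu_l^2}\,,\qquad(\one,R(m)\one)=\sum_{l\ge1}\frac{mS_l}{\mu_l(\mu_l+m)}\,.
\end{equation}
Since $\mu_l\ge2$, it follows that
\begin{equation}\label{RD}
(\one,R(m)\one)\le mD(\gamma)\,,\qquad D(\gamma)\le(\one,R(2)\one)\,.
\end{equation}

\subsection{Separation of variables}

In $L^2(\R,\dd t)$ let
$$
A=-\frac{\dd^2}{\dd t^2}+\frac14+\kappa^2\e^{2t}\;\ge\;\frac14\,.
$$
We put $T=\ln L$ and define $M(A)$ entrywise by the functional calculus.

\begin{lemma}\label{l:sep}
Let $f\in\bigoplus_{i=1}^NC_c^\infty(0,L)$ and $\phi(t)=\e^{t/2}f(\e^t)$. Then $\|\phi\|=\|f\|$ and
\begin{equation}\label{sep}
2\pi(f,Q_{\kappa,\gamma}f)=\big(\phi,(t+M(A))\phi\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $u(\e^tx)=\e^{-t/2}v(t,x)$ turns the form $\|\nabla u\|^2+\kappa^2\|u\|^2$, on its core $C_c^\infty(\R^3\setminus\{0\})$, into the form of $A-\Delta_{S^2}$ on $\R\times S^2$. On spherical harmonics of degree $l$, convolution with $G_\kappa$ thus corresponds to $(A+\mu_l)^{-1}$. Hence the two sides of
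\begin{equation}\label{offdiag}
2\pi\iint G_\kappa(|sx-s'y|)\,\overline{f_i(s)}f_j(s')\,\dd s\,\dd s'=\big(\phi_i,g_A(x,y)\phi_j\big)
\end{equation}
have the same Legendre expansion in $x\cdot y$. Both are continuous for $x\ne y$, so they agree there. This gives the off-diagonal entries in \eqref{sep}.

For the diagonal ones, take $i=j$ in \eqref{offdiag} and put $d=|x-y|$, so that $|sx-s'y|^2=(s-s')^2+ss'd^2$. Subtract $2\pi$ times the double integral in \eqref{diag} from the left side of \eqref{offdiag}, and substitute $s'=s+\eta d$. The integrand is bounded by a multiple of $(1+\eta^2)^{-3/2}$ uniformly in $d$. As $d\to0$, the difference therefore tends to
$$
\frac12\int|f_i(s)|^2\int_\R\Big(\frac1{\sqrt{\eta^2+s^2}}-\frac1{\sqrt{\eta^2+1}}\Big)\dd\eta\,\dd s=-\int|f_i(s)|^2\ln s\,\dd s=-(\phi_i,t\phi_i)\,.
$$
On the right side, $(\phi_i,(g_A(x,y)+\ln d)\phi_i)\to(\phi_i,r(A)\phi_i)$ by \eqref{split} and dominated convergence. Thus $2\pi(f_i,T^{ii}f_i)=(\phi_i,(t+r(A))\phi_i)$.
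\end{proof}

For a fixed star, $\|M(m)\|/m$ is bounded on $[\frac14,\infty)$. By approximation, the right side of \eqref{sep} is therefore at most $\lambda_\gamma(\kappa,L)\|\phi\|^2$ for every $\phi$ which vanishes for $t\ge T$ and satisfies $(\phi,(A+|t|)\phi)<\infty$.

\section{The radial problem}\label{s:radial}

In this section $(\kappa,L)$ is reduced. Thus $T\ge0$, and $T>0$ implies $\kappa=1$. The leading part of $t+M(A)$ is $t+\frac N2A^{-1}\Pi$. To make it bounded above we replace $t$ by
$$
V(t)=t-\tfrac12\ln\big(1+\kappa^2\e^{2t-N}\big)\,.
$$
For $t<T$ we have $\min\{t,0\}-1\le V(t)\le\min\{t,\frac N2\}$ and $0<V'(t)\le1$. Let $B$ be the compression of $V+\frac N2A^{-1}$ to $L^2(-\infty,T)$, and put
$$
\Lambda=\Lambda_N(\kappa,L):=\sup\sigma(B)\,.
$$
For $\Lambda'>\frac N2$ we define $\rho_{\Lambda'}=\frac{N}{2(\Lambda'-V)}$ for $t<T$ and $\rho_{\Lambda'}=0$ for $t\ge T$. Then
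\begin{equation}\label{equiv}
\Lambda\le\Lambda'\quad\Longleftrightarrow\quad\big\|\rho_{\Lambda'}^{1/2}A^{-1}\rho_{\Lambda'}^{1/2}\big\|\le1\quad\Longleftrightarrow\quad A\ge\rho_{\Lambda'}\,.
\end{equation}

\subsection{Uniform estimates}

\begin{theorem}\label{t:radial}
{\rm(a)} $2N-CN^{1/3}\le\Lambda\le2N+C$.

\noindent{\rm(b)} There is a normalized $f\in H^1(\R)$, vanishing for $t\ge T$, such that $(f,|t|f)<\infty$, $(f,Af)\le\frac12$ and $(f,Bf)\ge\Lambda-C/N$.

\noindent{\rm(c)} If $L\ge N$, then $0\le\Lambda_N(1,\infty)-\Lambda_N(1,L)\le C/N$.
\end{theorem}

\begin{proof}
(a) A normalized bump function $f$, scaled to the interval $[-2N^{1/3},-N^{1/3}]$, has $(f,Af)=\frac14+\Oo(N^{-2/3})$. Since $(f,A^{-1}f)\ge(f,Af)^{-1}$, the lower bound follows. It implies $\Lambda-V\ge N$ for $t<T$, so $\rho:=\rho_\Lambda\le\frac12$.

The operator in the middle of \eqref{equiv} is compact, because $\rho_{\Lambda'}\to0$ as $t\to-\infty$ and either $T<\infty$ or $\kappa=1$. Its norm is continuous in $\Lambda'$ and hence equals one at $\Lambda'=\Lambda$. Consequently there is a real $w$ such that
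$$
f_0:=Aw=\rho w\,,\qquad\|f_0\|=1\,,\qquad Bf_0=\Lambda f_0\,.
$$
As $A\ge\frac14$, we have $\|w\|\le4$ and $(w,Aw)=(f_0,A^{-1}f_0)\le4$. In particular $\int_0^Ttw^2\le4$. This gives $\Lambda=(f_0,Vf_0)+\frac N2(f_0,A^{-1}f_0)\le2N+C$.

(b) For $t<T$ we have $\rho-\frac14=\frac{2N-\Lambda+V}{4(\Lambda-V)}\le CN^{-1}(N^{1/3}+t_+)$, whence
\begin{equation}\label{wprime}
\|w'\|^2\le\big(w,(A-\tfrac14)w\big)=\int(\rho-\tfrac14)w^2\le CN^{-2/3}\,.
\end{equation}
The function $w'^2-(\frac14+\kappa^2\e^{2t}-\rho)w^2$ is integrable. Its derivative is the finite measure $w^2\,\dd\rho-2\kappa^2\e^{2t}w^2\,\dd t$, which must therefore have total mass zero. Since $0\le\rho'\le2\rho^2/N$ for $t<T$, we get
\begin{equation}\label{virial}
2\kappa^2\int\e^{2t}w^2+\rho(T-)\,w(T)^2=\int_{-\infty}^T\rho'w^2\le\frac2N\,,
\end{equation}
where the second term is absent if $T=\infty$. By \eqref{wprime} and \eqref{virial},
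$$
\int_{-\infty}^Tf_0'^2\le CN^{-2/3}\,,\qquad\kappa^2\int\e^{2t}f_0^2\le\frac1N\,.
$$
Moreover $(f_0,|t|f_0)<\infty$, because $Vf_0\in L^2$. If $T=\infty$ we take $f=f_0$.

Let $T<\infty$. Then $f_0(T-)^2\le1/N$ by \eqref{virial}. Put $\eta=30/N$ and $\chi(t)=\min\{1,(T-t)_+/\eta\}$. On $(T-\eta,T)$ we have $f_0^2\le2/N+C\eta N^{-2/3}\le3/N$. Hence $\|\chi'f_0\|^2\le\frac1{10}$ and $\|(1-\chi)f_0\|^2\le90/N^2$, so
$$
(\chi f_0,A\chi f_0)\le\tfrac14+\tfrac15+\Oo(N^{-2/3})\,.
$$
Since $(\Lambda-B)f_0=0$, $B\ge V$, and $V\ge-2$ on $(T-\eta,T)$, we also have
$$
\big(\chi f_0,(\Lambda-B)\chi f_0\big)=\big((1-\chi)f_0,(\Lambda-B)(1-\chi)f_0\big)\le(\Lambda+2)\,\frac{90}{N^2}\le\frac CN\,.
$$
Thus $f=\chi f_0/\|\chi f_0\|$ has the required properties.

(c) The left inequality is clear. For the right one, take the function $f_0$ belonging to $(1,\infty)$, and let $\chi$ be the indicator of $(-\infty,\ln L)$. By \eqref{virial}, $\|(1-\chi)f_0\|^2\le L^{-2}N^{-1}\le N^{-3}$. The identity in the last display then gives the claim.
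\end{proof}

\subsection{Asymptotics}

\begin{theorem}\label{t:airy}
Put $t_0=c_0$ if $(\kappa,L)=(1,\infty)$, and $t_0=2$ if $(\kappa,L)=(0,1)$. In both cases
$$
\Lambda_N(\kappa,L)=2N-2zN^{1/3}+t_0+\Oo(N^{-1/3})\,.
$$
\end{theorem}

\begin{proof}
Let $y_N$ be the largest zero of the decaying solution of $-w''+(\frac14-\frac N{2y})w=0$. We first show that
\begin{equation}\label{yN}
y_N=2N-2zN^{1/3}+\Oo(N^{-1/3})\,.
\end{equation}
With $\nu=4n+2a+2$, the Laguerre function $y^{(a+1)/2}\e^{-y/2}L_n^{(a)}(y)$ solves the equation $-w''+\big(\frac14-\frac\nu{4y}+\frac{a^2-1}{4y^2}\big)w=0$. For fixed $a>-1$ its largest zero is $\nu-2^{2/3}z\nu^{1/3}+\Oo(\nu^{-1/3})$, see \cite[(18.16.14)]{DLMF}. For even $N$ we take $a=1$ and $\nu=2N$. For odd $N$, Sturm comparison places $y_N$ between the largest zeros for $a=2$ and $a=0$, both with $\nu=2N$. This proves \eqref{yN}.

Let now $\Lambda'=2N+\Oo(N^{1/3})$. By \eqref{equiv}, $\Lambda\le\Lambda'$ holds if and only if the form
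$$
q_{\Lambda'}[w]=\int_\R\big(w'^2+(U+W)w^2\big)\,,\qquad U=\kappa^2\e^{2t}+\tfrac14\,1_{t>T}\,,\qquad W=(\tfrac14-\rho_{\Lambda'})1_{t<T}\,,
$$
is nonnegative. For $|\tau-t_0|\le1$ we compare it with the Dirichlet form
$$
q_{\Lambda',\tau}[w]=\int_{-\infty}^\tau\big(w'^2+W_{\Lambda'}w^2\big)\,,\qquad w(\tau)=0\,,\qquad W_{\Lambda'}=\frac14-\frac N{2(\Lambda'-t)}\,,
$$
which is nonnegative if and only if $\Lambda'-\tau\ge y_N$. We split both forms at $t_1=-\ln N$.

Consider first $t>t_1$. The decaying solution of $\varphi''=U\varphi$ is $K_0(\e^t)$ in the first case. In the second case it equals $2-t$ for $t<0$ and $2\e^{-t/2}$ for $t>0$. In both cases
$$
\inf_{w(t_1)=1}\int_{t_1}^\infty(w'^2+Uw^2)=-\frac{\varphi'(t_1)}{\varphi(t_1)}=\frac1{t_0-t_1+\Oo(1/N)}\,.
$$
On this half-line $|W|\le CN^{-2/3}(1+t_+)1_{t<T}$. Using $w(0)^2\le C\int_0^1(w'^2+Uw^2)$ and integrating $w'$ from $0$, we find
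$$
\int_{t_1}^T(1+t_+)w^2\le C\ln^2\!N\int_{t_1}^\infty(w'^2+Uw^2)\,.
$$
Hence the infimum over $w(t_1)=1$ of the part of $q_{\Lambda'}$ on $t>t_1$ is $(t_0-t_1+\Oo(N^{-2/3}\ln^3N))^{-1}$. In the same way, the corresponding infimum for $q_{\Lambda',\tau}$ is $(\tau-t_1+\Oo(N^{-2/3}\ln^3N))^{-1}$.

Next let $t<t_1$ and $\delta=N^{-1/3}$. Then
$$
W_{\Lambda'}\le U+W\le W_{\Lambda'}+C\e^{2t}\le W_{\Lambda'+\delta}\,,
$$
because $W_{\Lambda'+\delta}-W_{\Lambda'}\ge cN\delta(N+|t|)^{-2}$.

Together these comparisons give the implications
$$
q_{\Lambda',t_0+\delta}\ge0\quad\Longrightarrow\quad q_{\Lambda'}\ge0\quad\Longrightarrow\quad q_{\Lambda'+\delta,\,t_0-\delta}\ge0\,.
$$
We apply the first with $\Lambda'=y_N+t_0+\delta$ and the second with $\Lambda'=\Lambda$. This yields $|\Lambda-y_N-t_0|\le2\delta$.
\end{proof}

\section{Configurations of small logarithmic energy}\label{s:log}

\subsection{Stability}\label{ss:stab}

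The term $R(m)$ in \eqref{matrix} can reduce the effect of the logarithmic energy. The next result limits this reduction.

\begin{theorem}\label{t:stab}
Every configuration satisfies $D(\gamma)\le X(\gamma)+C$.
\end{theorem}

\noindent We deduce it from a property of the minimizers of a screened energy.

\begin{lemma}\label{l:yukawa}
If $\gamma$ minimizes $\sum_{i\ne j}g_2(x_i,x_j)$, then $D(\gamma)\le C$.
\end{lemma}

\begin{proof}
Put $u=\sum_jg_2(\cdot,x_j)$ and $u_i=u-g_2(\cdot,x_i)$. By minimality, $u_i$ attains its minimum $m_i$ at $x_i$. Comparison with the mean value gives $0<m_i\le N/4$.

\emph{Step 1: separation.} The resolvent identity $g_2-g_{N+2}=\frac N{N+2}\K_{N+2}\,g_2$ and the inequality $u_i\ge m_i$ give
$$
m_i-\sum_{j\ne i}g_{N+2}(x_i,x_j)\ge\frac N{N+2}\,m_i\,.
$$
Thus $\sum_{j\ne i}g_{N+2}(x_i,x_j)\le\frac12$. By \eqref{rm} there is a $\delta=cN^{-1/2}$ such that the geodesic discs of radius $4\delta$ around the $x_i$ are disjoint. Let $\Omega_i$ be the closed disc of radius $\delta$ around $x_i$.

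\emph{Step 2: a gradient bound.} In the disc of radius $4\delta$, the function $u_i-m_i$ is nonnegative, vanishes at the centre, and solves $(-\Delta+2)(u_i-m_i)=-2m_i=\Oo(\delta^{-2})$. Harnack's inequality with a right-hand side \cite[Thms.~8.17, 8.18]{GT} bounds it by $C$ in the disc of radius $2\delta$. The interior gradient estimate then gives $|\nabla u_i|\le C/\delta$ on $\Omega_i$.

We now smear the charges. Let $\vartheta$ be the geodesic distance. Choose a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put
$$
\tilde g=\chi(\vartheta/\delta)\,g_2+\big(1-\chi(\vartheta/\delta)\big)\,g_2|_{\vartheta=\delta}\,,\qquad\tilde u=\sum_j\tilde g(\cdot,x_j)\,,\qquad\nu_i=(-\Delta+2)\tilde g(\cdot,x_i)\,.
$$
The function $\tilde u$ is smooth and positive, and it coincides with $u$ outside the $\Omega_i$. Since $g_2+\ln|x-y|$ is $C^1$, we have $\|\tilde u-u\|^2\le CN\delta^2\le C$, and $|\nabla\tilde u|\le C/\delta$ on each $\Omega_i$. Moreover, $\nu_i$ is radial about $x_i$, is supported in $\Omega_i$, and satisfies $|\nu_i|\le CN$.

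Outside the discs $\Delta u=2u$, so Bochner's formula gives $\frac12\Delta|\nabla u|^2=|\nabla^2u|^2+3|\nabla u|^2\ge0$. By the maximum principle,
\begin{equation}\label{grad}
|\nabla\tilde u|\le C\sqrt N\qquad\text{on all of }S^2\,.
\end{equation}

\emph{Step 3: balance of forces.} We claim that
\begin{equation}\label{balance}
\int\nu_i\;x\times\nabla\tilde u=0\,.
\end{equation}
The components of $x\times\nabla$ generate rotations, so they are antisymmetric and commute with $\Delta$. This shows that the part $\tilde g(\cdot,x_i)$ of $\tilde u$ does not contribute to the integral. On $\Omega_i$ the remaining part is $u_i$. Each component of $x\times\nabla u_i$ is annihilated by $-\Delta+2$ there and vanishes at the minimum point $x_i$. Its average over the circles around $x_i$ is a regular radial solution vanishing at the centre, hence it is zero. This proves \eqref{balance}.

\emph{Step 4: the stress tensor.} Let $\xi$ be a smooth tangent vector field. We multiply the equation $(-\Delta+2)\tilde u=\sum_i\nu_i$ by $\xi\cdot\nabla\tilde u$ and integrate by parts:
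$$
\int\tilde u^2\dv\xi=\int\Big(\nabla\tilde u\cdot\nabla_{\nabla\tilde u}\,\xi-\tfrac12|\nabla\tilde u|^2\dv\xi\Big)-\sum_i\int\nu_i\,\xi\cdot\nabla\tilde u\,.
$$
We have $\xi\cdot\nabla\tilde u=(x\times\xi)\cdot(x\times\nabla\tilde u)$. By \eqref{balance}, in the $i$-th term of the sum we may subtract from $x\times\xi$ its mean over $\Omega_i$. Poincar\'e's inequality and \eqref{grad} then bound this term by $CN^{3/2}\delta\int_{\Omega_i}(|\xi|+|\nabla\xi|)$. Altogether,
$$
\Big|\int\tilde u^2\dv\xi\Big|\le CN\int\big(|\xi|+|\nabla\xi|\big)\,.
$$
Let $\bar u=N/4+\Oo(1)$ be the mean of $\tilde u$, and choose $\xi=\nabla\Delta^{-1}(\tilde u-\bar u)$. The right side is then at most $CN\|\tilde u-\bar u\|$. The left side is
$$
\int(\tilde u+\bar u)(\tilde u-\bar u)^2\ge\bar u\,\|\tilde u-\bar u\|^2\,.
$$
Hence $\|\tilde u-\bar u\|\le C$, and so $\|u-N/4\|\le C$. Finally, for $l\ge1$ the component of degree $l$ of $h$ is that of $u$ multiplied by $(\mu_l+2)/\mu_l\le2$. Thus $\|h\|\le C$.
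\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
The energy in Lemma~\ref{l:yukawa} is lower semicontinuous, so it has a minimizer $\gamma'$. By \eqref{matrix}, this energy differs from $F-(\one,R(2)\one)$ by a constant depending only on $N$. Indicating the configuration by a subscript and using \eqref{RD}, we get
$$
D(\gamma)\le(\one,R_\gamma(2)\one)\le F(\gamma)-F(\gamma')+(\one,R_{\gamma'}(2)\one)\le X(\gamma)+2D(\gamma')\,.
$$
The claim now follows from Lemma~\ref{l:yukawa}.
\end{proof}

\subsection{The interaction matrix}

Our next aim is to show that $\one$ is close to an eigenvector of $M_0$ when $X$ is small.

\begin{theorem}\label{t:matrix}
If $X=X(\gamma)\le N/4$, then
$$
M_0\le\frac{F_N+C(1+X)}N\,\Pi+N(I-\Pi)\,.
$$
\end{theorem}

\noindent The proof needs two lemmata. We put
$$
p_i=(M_0\one)_i\,,\qquad e_i=\sum_{j\ne i}g_N(x_i,x_j)\,,
$$
and note that the mean of the $p_i$ is $F/N\ge-C\ln N$.

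\begin{lemma}\label{l:moves}
For every configuration,
$$
\max_ip_i\le\frac X2+1\,,\qquad\inf h\ge-\frac X2-C\ln N\,,\qquad\sum_i(e_i-1)_+\le X\,.
$$
\end{lemma}

\begin{proof}
No change of the configuration lowers $F$ by more than $X$. Moving $x_i$ to a point $x$, we obtain
$$
h(x)-g_0(x,x_i)\ge p_i-\big(\ln2-\tfrac12\big)-\tfrac X2\,.
$$
Averaging over $x$ gives the first claim. The second follows if we choose $i$ with $p_i\ge F/N$ and use $g_0\ge-\frac12$.

For the third claim, move the points with indices in a set $J$ independently at random, according to the kernel of $\K_N$. Put $g=g_N-\frac1{2N}$, so that $\K_Ng_0=g_0-g$ by \eqref{split}. If exactly one of $x_i,x_j$ is moved, the expected decrease of $g_0(x_i,x_j)$ is $g(x_i,x_j)$. If both are moved, it is $(g+\K_Ng)(x_i,x_j)\ge g_N(x_i,x_j)-\frac1N$. Since also $2g\ge g_N-\frac1N$, the expected decrease of $F$ is at least
$$
\sum_{i\in J}\sum_{j\ne i}\big(g_N(x_i,x_j)-\tfrac1N\big)\ge\sum_{i\in J}(e_i-1)\,.
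$$
It remains to take $J=\{i:\,e_i>1\}$.
\end{proof}

\begin{lemma}\label{l:var}
If $X\le N/4$, then $\sum_i(p_i-F/N)^2\le CN(1+X)$.
\end{lemma}

\begin{proof}
Put $m=2N$ and $\tilde h=\K_mh=\sum_jR_m(\cdot,x_j)$. By \eqref{matrix},
\begin{equation}\label{pi}
p_i=r(m)-\tfrac14+e_i'+\tilde h(x_i)\,,\qquad0\le e_i':=\sum_{j\ne i}g_m(x_i,x_j)\le e_i\,.
\end{equation}
Lemma~\ref{l:moves} gives $\sum_ie_i^2\le(1+X)(N+X)$. The mean $F/N$ minimizes the sum of squared deviations of the $p_i$, so it suffices to prove
\begin{equation}\label{goal}
\sum_i\tilde h(x_i)^2\le CN(1+X)\,.
\end{equation}
We will use $\|\tilde h\|^2\le\|h\|^2\le C(1+X)$, which follows from Theorem~\ref{t:stab}, and the bound
$$
|\tilde h(x_i)|\le b:=X+C\ln N\,.
$$
Here the upper bound comes from \eqref{pi}, \eqref{rm} and Lemma~\ref{l:moves}, and the lower one from $\tilde h\ge\inf h$ and the same lemma.

\emph{The case $X\le\ln N$.} At most $X$ indices have $e_i>2$, and they contribute at most $Xb^2\le CN$ to \eqref{goal}. For the other indices we write $\tilde h(x_i)=(k_i,h)$ with $k_i=\frac N\pi g_m(x_i,\cdot)$. By $g_m\le g_N$ and the resolvent identity,
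$$
0\le(k_i,k_j)\le\frac{2N}\pi\,(g_N-g_m)(x_i,x_j)\,,
$$
where for $i=j$ the last factor is $r(N)-r(2N)=\Oo(1)$. The Gram matrix of these $k_i$ thus has row sums, and hence norm, at most $CN$. Their contribution to \eqref{goal} is therefore at most $CN\|h\|^2$.

\emph{The case $X>\ln N$.} Now $b\le CX$. Summing \eqref{pi} and using \eqref{rm} and \eqref{FN}, we get
$$
(\one,R(m)\one)=\sum_i\tilde h(x_i)\le F-Nr(m)+\tfrac N4\le CN\,.
$$
Expansion in spherical harmonics, as in \eqref{Sl}, then gives
$$
\|\nabla\tilde h\|^2\le2\pi(\one,R(m)\one)\le CN\,,\qquad\|\Delta\tilde h\|^2\le2\pi m\,(\one,R(m)\one)\le CN^2\,.
$$
The positive function $u=\sum_jg_m(\cdot,x_j)=h-\tilde h+\frac14$ satisfies $mu=\frac m4-\Delta\tilde h$, so $\|u\|\le C$.

Choose a convex $C^2$ function $\Phi$ with $\Phi(y)=y^2$ for $|y|\le b$, and with $0\le\Phi(y)\le y^2$ and $|\Phi'(y)|\le4b$ for all $y$. Since $\tilde h\in W^{2,p}$ for all $p<\infty$, we may compute
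\begin{align*}
2\pi\sum_i\tilde h(x_i)^2&=\int u\,(-\Delta+m)\Phi(\tilde h)\le-\int u\,\Phi'(\tilde h)\Delta\tilde h+\int\big(\tfrac m4-\Delta\tilde h\big)\Phi(\tilde h)\\
&\le4b\,\|u\|\,\|\Delta\tilde h\|+\tfrac m4\|\tilde h\|^2+4b\,\|\nabla\tilde h\|^2\le CN(1+X)\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matrix}]
Write $v=v_0+v_1$ with $v_0=\Pi v$. First, $(v_0,M_0v_0)=\frac FN\|v_0\|^2$. Second, the symmetric matrix $M_0+\frac N2\Pi$ has nonnegative entries. By Lemma~\ref{l:moves} its row sums are at most $\frac N2+\frac X2+1\le\frac34N$, so $(v_1,M_0v_1)\le\frac34N\|v_1\|^2$. Third, Lemma~\ref{l:var} gives $\|(I-\Pi)M_0v_0\|^2\le C(1+X)\|v_0\|^2$, whence
$$
2|(v_1,M_0v_0)|\le\frac{C(1+X)}N\|v_0\|^2+\frac N4\|v_1\|^2\,.
$$
Adding the three estimates and using $F=F_N+X$, we obtain the claim.
\end{proof}

\section{Energy optimization}\label{s:optim}

We can now combine the radial and the angular estimates.

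\begin{lemma}\label{l:key}
Let $(\kappa,L)$ be reduced. Every star satisfies
\begin{equation}\label{lower}
\lambda_\gamma(\kappa,L)\ge\Lambda_N(\kappa,L)+\frac{F_N+\frac12X(\gamma)-C}N\,,
\end{equation}
and if $X(\gamma)\le N/4$, then also
\begin{equation}\label{upper}
\lambda_\gamma(\kappa,L)\le\Lambda_N(\kappa,L)+\frac{F_N+C(1+X(\gamma))}N\,.
\end{equation}
\end{lemma}

\begin{proof}
In Lemma~\ref{l:sep} we use the trial function $N^{-1/2}f\,\one$, with $f$ from Theorem~\ref{t:radial}(b). By \eqref{matrix}, \eqref{RD} and $t\ge V$,
$$
\lambda_\gamma\ge(f,Bf)+\frac FN-\frac{D(\gamma)}N\,(f,Af)\ge\Lambda-\frac CN+\frac{F_N+X}N-\frac{X+C}{2N}\,.
$$
The last step uses Theorem~\ref{t:stab}. This proves \eqref{lower}.

For the upper bound we claim that, for all $m\ge\frac14$,
\begin{equation}\label{allm}
M(m)+\tfrac12\ln\big(1+\e^{-N}m\big)\le\Big(\frac N{2m}+\beta\Big)\Pi+(N+1)(I-\Pi)\,,
\end{equation}
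where $\beta=(F_N+C(1+X))/N\ge-C\ln N$. If $m\le\e^N/N$, the logarithm is at most $1/N$, and \eqref{allm} follows from \eqref{matrix}, $R(m)\ge0$ and Theorem~\ref{t:matrix}. If $m>\e^N/N$, the off-diagonal row sums of $M(m)$ are at most $\max_ie_i\le1+X$. By \eqref{rm}, the left side of \eqref{allm} is then at most
$$
\tfrac12\ln\big(m^{-1}+\e^{-N}\big)+X+C\le-\tfrac N8\le\beta\,.
$$
This proves the claim.

Next, $A\ge\kappa^2\e^{2t}$ and the logarithm is operator monotone, so $t-\frac12\ln(1+\e^{-N}A)\le V$ in the sense of forms. Together with \eqref{allm} this gives
$$
t+M(A)\le\big(V+\tfrac N2A^{-1}+\beta\big)\Pi+(V+N+1)(I-\Pi)\,.
$$
On functions supported in $t<T$, the first block is at most $\Lambda+\beta$. The second is at most $\frac32N+1$, which is smaller than $\Lambda+\beta$ by Theorem~\ref{t:radial}(a). Hence \eqref{upper} follows from Lemma~\ref{l:sep}.
\end{proof}

This leads to our main result. Recall that $\epsilon_N^*$ is the supremum of $\epsilon_\gamma$ over the stars with $N$ arms of length $L$.

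\begin{theorem}\label{t:main}
There are absolute constants $N_0$ and $C$ such that the following holds for all $N\ge N_0$, $\alpha\in\R$ and $L\in(0,\infty]$.

\smallskip\noindent{\rm(i)} The supremum $\epsilon_N^*$ is attained. If $\epsilon_N^*<0$, then every star satisfies
$$
N\ln\frac{\epsilon_\gamma}{\epsilon_N^*}\ge X(\gamma)-C\,.
$$
In particular, the directions of every optimal star satisfy $E(\gamma)\le E_N+C$.

\smallskip\noindent{\rm(ii)} Suppose that $\kappa_\alpha L\ge\e^{-N}$. Then $\epsilon_N^*<0$, and every star with $X(\gamma)\le N/4$ satisfies
$$
N\ln\frac{\epsilon_\gamma}{\epsilon_N^*}\le C\big(1+X(\gamma)\big)\,.
$$
Moreover,
\begin{equation}\label{value}
\ln\frac{\epsilon_N^*}{\epsilon^\alpha}=4N-4zN^{1/3}+\frac2N\Big(E_N+\big(\ln2-\tfrac12\big)N^2\Big)+\Oo(N^{-1/3})\,.
\end{equation}
In particular, \eqref{intro2} holds for any fixed $\alpha$ and $L$.
\end{theorem}

\begin{proof}
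(i) For $\kappa>0$ we have $\{\gamma:\,\kappa_\gamma\le\kappa\}=\{\gamma:\,\lambda_\gamma(\kappa,L)\le2\pi\alpha\}$ by \eqref{BSP}. The function $\gamma\mapsto\lambda_\gamma$ is lower semicontinuous, being a supremum of continuous functions. By \eqref{lower} and \eqref{scaling} it tends to infinity when two directions merge. These nested sets are therefore compact, and $\kappa_*=\min_\gamma\kappa_\gamma$ is attained.

Suppose that $\kappa_*>0$, and let $\gamma'$ be a star whose directions are Fekete points. Since $\kappa_{\gamma'}\ge\kappa_*$, we have $\lambda_{\gamma'}(\kappa_*,L)\ge2\pi\alpha$. By \eqref{scaling}, differences of the $\lambda$'s do not change when $(\kappa_*,L)$ is replaced by the corresponding reduced pair. Applying \eqref{lower} to $\gamma$ and \eqref{upper} to $\gamma'$, we get
$$
\lambda_\gamma(\kappa_*,L)-2\pi\alpha\ge\lambda_\gamma(\kappa_*,L)-\lambda_{\gamma'}(\kappa_*,L)\ge\frac{\frac12X(\gamma)-C}N\,.
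$$
On the other hand, \eqref{monot} gives $\lambda_\gamma(\kappa_*,L)+\ln\kappa_*\le2\pi\alpha+\ln\kappa_\gamma$. Since $\ln(\epsilon_\gamma/\epsilon_N^*)=2\ln(\kappa_\gamma/\kappa_*)$, the claim follows.

(ii) We first check that $\kappa_\gamma L\ge N$ for every star. For $L=\infty$ this just means $\kappa_\gamma>0$, which is clear from \eqref{monot}. For finite $L$, we use \eqref{monot}, \eqref{lower}, \eqref{FN} and Theorem~\ref{t:radial}(a) to get
$$
\lambda_\gamma(N/L,L)\ge2N-CN^{1/3}+\ln L>c_0+N+\ln L\ge c_0-\ln\kappa_\alpha=2\pi\alpha\,,
$$
so indeed $\kappa_\gamma>N/L$.

Now $\lambda_\gamma(1,\kappa_\gamma L)=2\pi\alpha+\ln\kappa_\gamma=c_0+\ln(\kappa_\gamma/\kappa_\alpha)$. Lemma~\ref{l:key} and Theorem~\ref{t:radial}(c) therefore yield
\begin{equation}\label{twosided}
-\frac CN\le\frac12\ln\frac{\epsilon_\gamma}{\epsilon^\alpha}-\Big(\Lambda_N(1,\infty)-c_0+\frac{F_N}N\Big)\le\frac{C(1+X(\gamma))}N\,.
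\end{equation}
The left inequality holds for all stars, and the right one if $X(\gamma)\le N/4$. Applying the latter to Fekete points, we see that the middle expression is $\Oo(1/N)$ for an optimal star. This proves the asserted inequality and, with Theorem~\ref{t:airy}, the formula \eqref{value}. Inserting \eqref{BS} gives \eqref{intro2}.
\end{proof}

\begin{corollary}\label{c:smale}
{\rm(a)} Fix $\alpha$ and $L$. Let $\gamma_N$ be stars with $N$ arms, and let $1\le\eta_N=o(N)$. Then
$$
\epsilon_{\gamma_N}/\epsilon_N^*=1+\Oo(\eta_N/N)\quad\Longleftrightarrow\quad E(\gamma_N)=E_N+\Oo(\eta_N)\,,
$$
where the implied constants may depend on the sequence. The choice $\eta_N=\ln N$ gives exactly the condition in Smale's seventh problem. Likewise, $\epsilon_{\gamma_N}/\epsilon_N^*\to1$ if and only if $E(\gamma_N)=E_N+o(N)$.

\noindent{\rm(b)} If $\epsilon_N^*<0$, then the angles between the arms of an optimal star are at least $cN^{-1/2}$, and for all $\varphi\in H^2(S^2)$
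$$
\Big|\frac1N\sum_i\varphi(x_i)-\frac1{4\pi}\int_{S^2}\varphi\,\Big|\le\frac CN\,\|\Delta\varphi\|\,.
$$
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem~\ref{t:main}. In (b) we have $X\le C$. Thus $e_i\le C$ by Lemma~\ref{l:moves}, and the bound on the angles follows from \eqref{rm}. The quadrature error equals $(2\pi N)^{-1}|\int h\,\Delta\varphi|$, and $\|h\|\le C$ by Theorem~\ref{t:stab}.
\end{proof}

It remains to say when $\epsilon_N^*<0$. For given directions, let $L_\gamma$ be the infimum of the arm lengths for which $\epsilon_\gamma<0$, and put $L_N^*=\sup_\gamma L_\gamma$.

\begin{theorem}\label{t:critical}
For $N\ge N_0$ the supremum $L_N^*$ is attained, and $\epsilon_N^*<0$ holds if and only if $L>L_N^*$. Every configuration satisfies $N\ln(L_N^*/L_\gamma)\ge\frac12X(\gamma)-C$, and
$$
L_N^*=\big(\e^{2\pi\alpha-2-C_{\log}}+o(1)\big)\,\sqrt N\,\exp\big(-2N+2zN^{1/3}\big)\qquad\text{as }N\to\infty\,.
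$$
\end{theorem}

\begin{proof}
Let $L<\infty$. By \eqref{BSP}, \eqref{scaling} and continuity at $\kappa=0$, we have $\epsilon_\gamma<0$ if and only if $\lambda_\gamma(0,1)+\ln L>2\pi\alpha$. Hence $\ln L_\gamma=2\pi\alpha-\lambda_\gamma(0,1)$. The minimum of $\lambda_\gamma(0,1)$ is attained, by the compactness argument in the proof of Theorem~\ref{t:main}. Since $\epsilon_N^*$ is attained as well, the first assertion follows. By Lemma~\ref{l:key} the minimum equals $\Lambda_N(0,1)+F_N/N+\Oo(1/N)$. The remaining claims follow from \eqref{lower}, Theorem~\ref{t:airy} and \eqref{FN}.
\end{proof}

\begin{remarks}
{\rm (a) It is known that
$$
\ln2-\tfrac34\;\le\;C_{\log}\;\le\;2\ln2+\tfrac12\ln\tfrac23+3\ln\frac{\sqrt\pi}{\Gamma(1/3)}\,,
$$
see \cite{La21,BL23} for the lower bound and \cite{BS18} for the upper one. The constant $\e^{2C_{\log}}$ in \eqref{intro2} thus lies between $0.892$ and $0.895$. The upper bound is the value given by the triangular lattice, conjectured in \cite{BHS12} to be exact. A computer-assisted proof of this conjecture is given in the preprint \cite{OA26}, and another is announced in \cite{MS26}. With that result, on which nothing above depends, the constant in \eqref{intro2} equals $32\pi^3/\big(3\,\Gamma(1/3)^6\big)$.

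\smallskip\noindent
(b) The constant in Theorem~\ref{t:main}(i) depends on neither $\alpha$ nor $L$. For large $N$, the dependence of the optimal star on the coupling, asked about in \cite{EK19}, is therefore confined to configurations within a bounded distance of $E_N$ in logarithmic energy. We do not claim that optimal stars are exactly Fekete configurations, and we have not made $N_0$ or $C$ explicit.}
\end{remarks}

\end{document}
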